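\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\meas}{meas}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\title{The Number of Sign Changes of\\ Sums of Coefficients of Cusp Forms}
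\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The partial sums of the coefficients of a cusp form are known to change sign $\gg X^{1/2}$ times up to $X$.
We improve the exponent to $\frac12+\delta$ for almost all forms in spaces of dimension at least three, in both integral and half-integral weight.
In integral weight, when the coefficients are twisted by $n^{i\tau}$, we reach the expected order $X^{3/4}(\log X)^{8/(3\pi)-1}$.
For each newform $f$ of squarefree level and each $\tau\neq0$, we prove an asymptotic formula of this order for the number of times the partial sums of $L(\frac14+i\tau,f)$ cross a line, valid for almost all lines.
All results are unconditional.
\end{abstract}

\section{Introduction}

Let $f(z)=\sum_{n\geq1}a_f(n)e^{2\pi inz}$ be a holomorphic cusp form of weight $k$, and write
\[
 \kappa=\frac{k-1}{2},\qquad A_f(n)=\frac{a_f(n)}{n^{\kappa}},\qquad L(s,f)=\sum_{n\geq1}\frac{A_f(n)}{n^s}.
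\]
For $\nu\in\C$ we consider the normalized partial sums
\[
 S_f^\nu(x):=\sum_{m\leq x}\frac{a_f(m)}{m^\nu},
\]
and we let $V_f^\nu(X)$ be the number of sign changes in $\{\Re S_f^\nu(n)\}_{n\leq X}$, zero terms being omitted.

For the individual coefficients of a Hecke eigenform, Matom\"aki and Radziwi\l\l~\cite{MR} determined the order of magnitude of the number of sign changes.
Much less is known about the sums.
Hulse, Kuan, Lowry-Duda and Walker~\cite{HKLW} located sign changes of $S_f^\nu$ in short intervals, of length $X^{2/3+\epsilon}$ in the best case, for a range of real $\nu$ which includes some ``overnormalized'' values $\nu>\kappa$.
The method of Tong~\cite{Tong} and of Heath-Brown and Tsang~\cite{HBT} gives intervals of length $O(\sqrt X)$, and hence $\gg X^{1/2}$ sign changes; see~\cite{LLW,JLLRW} for its use with automorphic coefficients.
One does not expect a better exponent from arguments which treat every interval, since the error terms in the divisor and circle problems keep their sign on intervals of length $\sqrt X(\log X)^{-5}$~\cite{HBT}.
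To our knowledge, no exponent larger than $\frac12$ has been obtained for any cusp form, or in either of those problems.
In the divisor problem, a bound of the shape $X^{1/2+\delta}$ appears as a hypothesis in work of Ivi\'c and Zhai~\cite{IZ}; see also the recent survey~\cite[\S2.2]{Zhai}.

The true number should be much larger.
The sequence $S_f^\kappa(n)$ takes steps of size $|A_f(n)|$ and typically has size $n^{1/4}$, so it should pass through zero about $X^{-1/4}\sum_{n\leq X}|A_f(n)|$ times.
For a newform without complex multiplication this has the order of
\[
 \Lambda(X):=X^{3/4}(\log X)^{\frac{8}{3\pi}-1}.
\]

In this paper $\cS$ denotes either the space $S_k^{\mathrm{new}}(\Gamma_0(q))$, with $k$ even and $q$ squarefree, or Kohnen's plus space $S_k^+(\Gamma_0(4))$ of half-integral weight, in which case $q=4$.
We say that a property depending on $X$ holds for \emph{almost all} $f\in\cS$ if, in every ball of $\cS$, the Lebesgue measure of the set where it fails tends to zero as $X\to\infty$.

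In Section~\ref{sec:real} we pass the exponent $\frac12$.
If $\dim\cS\geq3$ and $\nu<\kappa+\frac14$ is real, Theorem~\ref{thm:real} gives
\begin{equation}\label{eq:introA}
 V_f^\nu(X)\geq X^{\frac12+\delta}\qquad\text{for almost all } f\in\cS .
\end{equation}
For the usual normalizations $\nu=0$ and $\nu=\kappa$ the constant $\delta>0$ is absolute.
This applies, for instance, to cusp forms on $\SL_2(\Z)$ of any even weight $k\geq40$.

In Section~\ref{sec:complex} we take the weight to be integral, and we reach the expected order when $\nu$ is not real.
If $\dim\cS\geq2$, $\Re\nu\leq\kappa$ and $\Im\nu\neq0$, Theorem~\ref{thm:complex} gives
\begin{equation}\label{eq:introB}
 V_f^\nu(X)\geq\eta(X)\Lambda(X)\qquad\text{for almost all } f\in\cS ,
\end{equation}
however slowly $\eta(X)$ tends to zero.
At the limit of overnormalization, $\Re\nu=\kappa+\frac14$, we obtain an asymptotic formula for each individual newform, such as Ramanujan's $\Delta$.
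Let $s=\frac14+i\tau$ with $\tau\neq0$.
Theorem~\ref{thm:rice} shows that the number of sign changes of
\[
 \Re\Big(e^{-i\phi}\Big(\sum_{m\leq n}\frac{A_f(m)}{m^s}-L(s,f)\Big)\Big)-a,\qquad n\leq X,
\]
is
\begin{equation}\label{eq:introC}
 c_f\,\Lambda(X)\bigg(\int_0^1p_f\Big(\frac{a}{\cos(\phi+\tau\log(\xi X))}\Big)\frac{d\xi}{\xi^{1/4}}+o(1)\bigg).
\end{equation}
Here $c_f>0$, $p_f$ is the limiting density of $x^{-1/4}S_f^\kappa(x)$, and the error tends to zero in $L^1$ with respect to $(\phi,a)\in[0,\pi)\times\R$.
We also show, in Proposition~\ref{prop:baire}, that for a dense set of forms the untwisted sums have more than $X^{3/4}/\log X$ sign changes for arbitrarily large $X$.

The proofs regard a sign change as the crossing of a line by a path in the plane.
By Crofton's formula the mean number of crossings is proportional to the length of the path, a principle familiar from random polynomials~\cite{EK}.
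The difficulty is to show that this mean is not produced by a few exceptional lines.
In Section~\ref{sec:criteria} we give a criterion for this, adapted from Kaufman's proof~\cite{Kaufman} of Marstrand's projection theorem~\cite{Marstrand}.
It asks that the path have dimension greater than one in a uniform sense.
In Section~\ref{sec:voronoi} we obtain dimension bounds from Voronoi's formula.
These rest on the Gaussian behaviour of short sums, which was found in related settings by Hughes and Rudnick~\cite{HR}, Lester and Yesha~\cite{LY} and Leung~\cite{Leung}.

The average over forms or over lines is essential to the method.
We do not prove~\eqref{eq:introA} for any prescribed form, and the value of $\delta$ which the proof gives is very small.

\section{Criteria for Counting Sign Changes}\label{sec:criteria}

We parametrize lines in $\C$ by
\[
 \ell(\phi,a)=\{z:\Re(e^{-i\phi}z)=a\},\qquad(\phi,a)\in[0,\pi)\times\R,
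\]
and we write $d\ell=d\phi\,da$.
A segment $\sigma$, of length $|\sigma|$, \emph{crosses} $\ell$ if its endpoints lie strictly on opposite sides of $\ell$.
By a \emph{family} we mean a finite measure $\omega$ on the set of segments, which we think of as a system of weights.
Its crossing function is
\[
 \cN(\ell)=\omega\{\sigma:\sigma\text{ crosses }\ell\}.
\]
Its \emph{length measure} $\mu$ on $\C\times(\R/\pi\Z)$ is the integral against $\omega$ of arc length on $\sigma$, with the second coordinate $\theta$ recording the direction of $\sigma$.
We abbreviate $\mu(E\times\R/\pi\Z)$ to $\mu(E)$, and call $\mu(\C)$ the total length.
Projecting each segment gives Crofton's formula
\begin{equation}\label{eq:crofton}
 \int\psi\,\cN\,d\ell=\iint_0^\pi\psi\big(\phi,\Re(e^{-i\phi}z)\big)\,|\cos(\phi-\theta)|\,d\phi\,d\mu(z,\theta)
\end{equation}
for bounded measurable $\psi$.
In particular $\int\cN\,d\ell=2\mu(\C)$.
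For any finite measure $\mu$, we let $\cC\mu$ denote the measure on lines defined by the right side of~\eqref{eq:crofton}.

Now let $X$ run through a sequence tending to infinity, and let $\omega_X$ be families of bounded total length, with crossing functions $\cN_X$ and length measures $\mu_X$.
We call them \emph{spread} if for every $\epsilon>0$ there are constants $c,C>0$ and families $\omega_X'\leq\omega_X$ such that, for large $X$,
\begin{enumerate}
 \item $\omega_X-\omega_X'$ has total length at most $\epsilon$,
 \item $\omega'_X$ has total weight at most $X^C$,
 \item $\mu_X'(B)\leq Cr(r^c+X^{-c})$ for every disc $B$ of radius $r\leq1$.
\end{enumerate}
Weak convergence will always refer to bounded continuous test functions.

\begin{theorem}\label{thm:criterion}
Suppose that the families $\omega_X$ are spread and that $\mu_X\to\mu$ weakly.
Then $\cC\mu$ has a density $g$, and $\cN_X\to g$ in $L^1(d\ell)$.
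\end{theorem}

\begin{proof}
By~\eqref{eq:crofton}, $\cN_X\,d\ell\to\cC\mu$ weakly.
Suppose first that $\omega_X$ itself satisfies (2) and (3).
Write $|\cos u|=\sum_jc_je^{2iju}$, where $\sum|c_j|<\infty$, and let $\mu_{X,j}$ be the projection of $e^{-2ij\theta}\mu_X$ to $\C$.
The Fourier transform of $\cN_X$ in the variable $a$ is
\[
 \widehat\cN_X(\phi,y)=\int|\cos(\phi-\theta)|\,e^{-iy\Re(e^{-i\phi}z)}\,d\mu_X
 =\sum_jc_je^{2ij\phi}\,\widehat\mu_{X,j}(ye^{i\phi}).
\]
For $R\geq1$, polar coordinates and (3) give, uniformly in $j$,
\begin{align*}
 \int_0^\pi\!\!\int_{R\leq|y|\leq2R}|\widehat\mu_{X,j}(ye^{i\phi})|^2\,dy\,d\phi
 &\ll\frac1R\int_\C e^{-|w|^2/R^2}|\widehat\mu_{X,j}(w)|^2\,dw\\
 &\ll R\iint e^{-R^2|z-z'|^2/4}\,d\mu_X\,d\mu_X\ll R^{-c}+X^{-c}.
\end{align*}
By Minkowski's inequality the same bound holds for $\widehat\cN_X$.
We use it for $R\leq X^{2C+1}$, and beyond that we use $|\widehat\cN_X|\leq2X^C/|y|$, which follows from (2).
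Thus
\[
 \limsup_{X\to\infty}\int_0^\pi\!\!\int_{|y|\geq R}|\widehat\cN_X|^2\,dy\,d\phi\ll R^{-c}.
\]
On $|y|\leq R$ the functions $\widehat\cN_X$ converge boundedly.
By Plancherel's theorem $\cN_X$ converges in $L^2$, and its limit $g$ must be the density of $\cC\mu$.
Since $\cN_X\geq0$ and $\int\cN_X\to\int g$, Scheff\'e's lemma gives convergence in $L^1$.

In general, the measures $\mu_X'\leq\mu_X$ are tight, so the case just treated shows that every subsequence of $(\cN_X')$ has a subsequence converging in $L^1$.
As $\|\cN_X-\cN_X'\|_1\leq2\epsilon$ for large $X$ and $\epsilon$ is arbitrary, the sequence $(\cN_X)$ is totally bounded in $L^1$.
Each of its limit points is the density of $\cC\mu$.
\end{proof}

For a lower bound, no information about directions is needed.

\begin{corollary}\label{cor:lower}
Let $\omega_X$ be spread families whose segments lie in a fixed bounded set, and let $U\subset\C$ be bounded and open.
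Suppose that every weak limit point of $(\mu_X)$ gives positive mass to each Borel subset of $U$ of positive area.
If $\eta(X)\to0$, then the measure of the set of lines which meet $U$ and satisfy $\cN_X(\ell)\leq\eta(X)$ tends to zero.
\end{corollary}

\begin{proof}
Passing to a subsequence, we may assume that $\mu_X\to\mu$.
By Theorem~\ref{thm:criterion} it is enough to show that $\cC\mu(\mathcal E)>0$ for every set $\mathcal E$ of lines meeting $U$ which has positive measure.
For a set of $\phi$ of positive measure, the lines $\ell(\phi,a)\in\mathcal E$ cover a subset of $U$ of positive area, and therefore of positive mass.
For all but countably many $\phi$ we have $\cos(\phi-\theta)\neq0$ almost everywhere with respect to $\mu$.
The claim follows from the definition of $\cC\mu$.
\end{proof}

\section{Local Structure of Voronoi Series}\label{sec:voronoi}

Fix $0<\alpha<1$, and let $\E_t$ denote the mean over $t\in[\alpha T,T]$.
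Given $b(n)\in\R^D$ and $\vartheta\in\R$, put
\[
 G_N(t)=\sum_{n\leq N}\frac{b(n)}{n^{3/4}}\cos(t\sqrt n+\vartheta).
\]
Throughout this section $G:[1,\infty)\to\R^D$ is right-continuous, and we assume the following.
\begin{enumerate}
 \item[(V1)] $\sum_{n\leq x}b(n)b(n)^{\mathsf T}=(M+o(1))x$ for a positive definite matrix $M$.
 \item[(V2)] For squarefree $d$ we have $|b(dm^2)|\ll_\epsilon\beta(d)m^\epsilon$, where $\beta(d)\ll d^{1/5}$ and $\sum_{d\leq x}\beta(d)^2\ll_\epsilon x^{1+\epsilon}$.
 \item[(V3)] There is $c_0\in(0,1]$ such that, for each fixed $\alpha$, we have $\E_t|G-G_N|^2\ll N^{-1/2}$ whenever $1\leq N\leq T^{c_0}$.
\end{enumerate}

The next two lemmas are proved in Section~\ref{sec:bounds}.
The first is a vector-valued form of a theorem of Heath-Brown~\cite{HB}.

\begin{lemma}\label{lem:density}
As $T\to\infty$, $G(t)$ has a limiting distribution, independent of $\alpha$.
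Its density $p$ is bounded and real-analytic, and so is positive almost everywhere.
\end{lemma}

The second says that, seen from a typical point $t$, the function $G$ resembles Brownian motion on average over scales.
It is an analogue of the almost sure central limit theorem~\cite{Brosamler}.
Fix an integer $Q\geq2$ and put $h_j=Q^{-j}$.
Let $\mathfrak m_{t,J}$ be the law of
\[
 h_j^{-1/2}\big(G(t+vh_j)-G(t)\big)
\]
when $j\in\{0,\dots,J\}$ and $v\in[0,1]$ are chosen uniformly.
Let $\mathfrak m$ be the law of $\sqrt vZ$, where $Z$ is an independent standard Gaussian vector in $\R^D$.
We measure distances between laws in the L\'evy--Prokhorov metric.

\begin{lemma}\label{lem:scales}
Suppose that $\pi M$ is the identity, and let $\eta>0$.
There is $\delta>0$, depending only on $D$, $\eta$ and $c_0$, with the following property.
For each $\epsilon>0$ there is $J_0$ such that, for large $T$ and all $t$ outside a set of measure $\epsilon T$,
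\[
 \operatorname{dist}(\mathfrak m_{t,J},\mathfrak m)\leq\eta\qquad\text{for every } J\geq J_0\text{ with } h_J\geq T^{-2\delta}.
\]
\end{lemma}

We convert this into a bound for the time that $G$ spends near a given value.
The covering argument is of the kind used for mean porous sets~\cite{KR}.

\begin{proposition}\label{prop:dimension}
Let $D'\in\{1,2\}$, let $\Omega\subset[\alpha^2,1]\times\R^D$ be compact, and let $\Pi(\xi,z)$ be a smooth map from a neighbourhood of $\Omega$ to $\R^{D'}$ such that $\partial_z\Pi$ has rank $D'$.
Put
\[
 \gamma(t)=\Pi\big(t^2/T^2,G(t)\big),\qquad\cT=\{t:(t^2/T^2,G(t))\in\Omega\}.
\]
There is $\delta>0$, depending only on $D$ and $c_0$, such that for every $\epsilon>0$ and all large $T$ there is a set $\cG\subset\cT$ with $\meas(\cT\setminus\cG)\leq\epsilon T$ and the following properties.
\begin{enumerate}
 \item Uniformly for intervals $I$ of length one, $y\in\R^{D'}$ and $r\geq T^{-\delta}$,
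 \[
  \meas\{t\in\cG\cap I:|\gamma(t)-y|\leq r\}\ll_\epsilon r^{D'-1/4}.
 \]
 \item For each $t\in\cG$ there is $u\in[T^{-\delta},T^{-\delta/3}]$ with
 \[
  |\gamma(t+u)-\gamma(t)|>u^{2/3}\qquad\text{and}\qquad|G(t+u)-G(t)|<u^{1/3}.
 \]
\end{enumerate}
\end{proposition}

\begin{proof}
By compactness we may work in a small neighbourhood of one point of $\Omega$.
After linear changes of coordinates in $\R^D$ and $\R^{D'}$, we may assume that $\pi M$ is the identity and that the singular values of $\partial_z\Pi$ at this point equal $1$.
The constants so introduced are harmless in (2), since we shall find increments of exact order $u^{1/2}$.
Multiplying the non-linear part of $\Pi$ by a cutoff, we may further assume that $\Pi$ is defined everywhere, has bounded first and second derivatives, and that the singular values of $\partial_z\Pi$ always lie in $[\frac12,2]$.

Let $K$ be large in terms of $D$, and let $Q\geq12^{40}$ be large in terms of $K$.
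Apply Lemma~\ref{lem:scales} with $\eta=1/Q$, and let $\cG$ consist of the non-exceptional $t\in\cT$.
For such $t$, put $P=\partial_z\Pi(t^2/T^2,G(t))$.
Taylor's formula gives
\[
 \gamma(t+u)-\gamma(t)=P\big(G(t+u)-G(t)\big)+O\big(|G(t+u)-G(t)|^2+u/T\big).
\]
All but $2\eta$ of the mass of $\mathfrak m_{t,J}$ lies in a fixed ball, and for the corresponding $u=vh_j$ the error is $O(h_j)$.
After enlarging $J_0$, it follows that the law of $h_j^{-1/2}(\gamma(t+vh_j)-\gamma(t))$ is within $O(\eta)$ of the law of $\sqrt vPZ$, with an absolute implied constant.
Define
\begin{align*}
 x_j(t)&=\meas\big\{v\in[0,1]:|\gamma(t+vh_j)-\gamma(t)|>Kh_j^{1/2}\big\},\\
 y_j(t)&=\meas\big\{v\in[0,1]:|\gamma(t+vh_j)-\gamma(t)|\leq3Kh_{j+1}^{1/2}\big\}.
\end{align*}
For $\rho\leq1$, the probability that $|\sqrt vPZ|\leq\rho$ is $O(\rho^{D'}\log(2/\rho))$.
Hence, for $J\geq J_0$ with $h_J\geq T^{-2\delta}$,
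\[
 \frac1J\sum_{j\leq J}x_j(t)\ll\frac1{K^2}+\frac1Q,\qquad\frac1J\sum_{j\leq J}y_j(t)\ll K^2Q^{-D'/2}\log Q .
\]
Call $j$ \emph{good} for $t$ if $x_{j+1}(t)\leq\frac12$ and $y_j(t)\leq Q^{-D'/2+1/20}$.
By our choice of $K$ and $Q$, at least $\frac{19}{20}J$ of the indices $j<J$ are good.

To prove (1), fix a set $\mathcal J\subset\{0,\dots,J-1\}$.
Let $E$ be the set of $t\in\cG\cap I$ with $|\gamma(t)-y|\leq h_J^{1/2}$ whose set of good indices below $J$ is $\mathcal J$.
Subdivide $I$ repeatedly into $Q$ equal parts.
Consider an interval of length $h_j$, with $j\in\mathcal J$, which meets $E$, and take $t\in E$ in the leftmost of its parts that meets $E$.
Suppose that $t'\in E$ lies in another part, not the last.
Then $[t',t'+h_{j+1}]\subset[t,t+h_j]$, and at least half of the points $t''$ of this smaller interval satisfy
\[
 |\gamma(t'')-\gamma(t)|\leq Kh_{j+1}^{1/2}+2h_J^{1/2}\leq3Kh_{j+1}^{1/2}.
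\]
If we choose one $t'$ in each such part, a point $t''$ arises at most twice.
So the number of parts meeting $E$ is at most
\[
 2+4Qy_j(t)\leq Q\cdot6Q^{-D'/2+1/20}.
\]
Multiplying over $j\in\mathcal J$, we get $\meas E\leq6^JQ^{-(D'/2-1/10)J}$.
Summing over the at most $2^J$ choices of $\mathcal J$ and using $Q^{1/40}\geq12$, we obtain
\[
 \meas\{t\in\cG\cap I:|\gamma(t)-y|\leq h_J^{1/2}\}\leq\big(h_J^{1/2}\big)^{D'-1/4}.
\]
Now (1) follows on taking the largest $J$ with $h_J^{1/2}\geq r$, the bound being trivial when $r>h_{J_0}^{1/2}$.

For (2), take the largest $J$ with $h_J\geq2T^{-\delta}$.
At least nine tenths of the pairs $(j,v)$ satisfy
\[
 |\gamma(t+vh_j)-\gamma(t)|\geq K^{-1}h_j^{1/2},\qquad|G(t+vh_j)-G(t)|\leq Kh_j^{1/2}.
\]
One of them has $j\geq J/2$ and $v\geq\frac12$, and we take $u=vh_j$.
\end{proof}

\section{Sums of Coefficients with Real Normalization}\label{sec:real}

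The space $\cS$ has a basis $f_1,\dots,f_D$ of Hecke eigenforms with real coefficients.
Let $\cS_\R$ be their real span, and put $t=4\pi\sqrt{x/q}$.
For $f\in\cS_\R$ and $X\leq x\leq2X$, the truncated Voronoi formula reads
\begin{equation}\label{eq:voronoi}
 S_f^\kappa(x)=x^{1/4}\sum_{n\leq X}\frac{b_f(n)}{n^{3/4}}\cos(t\sqrt n+\vartheta)+O(X^\varrho).
\end{equation}
The numbers $b_f(n)$ are real, and are a fixed non-zero multiple of the normalized coefficients of the image of $f$ under the Fricke involution.
In integral weight any $\varrho>0$ is admissible~\cite[Theorem~1.2]{FI}.
In half-integral weight any $\varrho>\frac16$ is admissible; see~\cite[Theorem~3]{JLLRW}, whose proof uses only the functional equation and the coefficient bounds recalled in Lemma~\ref{lem:axioms} below.

Integrating~\eqref{eq:voronoi} gives $\int_1^xS_f^\kappa(y)\,dy\ll x^{1+\varrho}$.
Write $\nu=\kappa+s$.
Partial summation, followed by an integration by parts, gives
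\begin{equation}\label{eq:renormalize}
 S_f^\nu(x)=C_f(s)+x^{-s}\big(S_f^\kappa(x)+O(x^\varrho)\big)
\end{equation}
for every admissible $\varrho$, with a constant $C_f(s)$.
We have $C_f(s)=L(s,f)$ if $\Re s>\varrho$, and we may take $C_f(s)=0$ if $\Re s\leq0$.

\begin{lemma}\label{lem:axioms}
Let $s<\frac14$ be real, and let $G(t)$ be the vector with coordinates $x^{s-1/4}S_g^{\kappa+s}(x)$, where $g$ runs through a linearly independent subset of $\cS_\R$.
Then $G$ satisfies (V1)--(V3) with $c_0=\min(\frac15,1-4s)$.
\end{lemma}

\begin{proof}
Condition (V1) is the Rankin--Selberg asymptotic, and $M$ is a positive multiple of the Gram matrix of the Petersson inner product.
In integral weight, (V2) follows from Deligne's bound, with $\beta$ the divisor function.
In the plus space we use two results of Kohnen~\cite{Kohnen}.
First, $b_f(n)$ is a constant multiple of $A_f(4n)$.
Second, if $\mathfrak d$ is the discriminant of $\mathbb Q(\sqrt{(-1)^{k-1/2}d})$, the Shimura correspondence and Deligne's bound give $A_{f_j}(4dm^2)\ll|A_{f_j}(|\mathfrak d|)|\,m^\epsilon$.
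So we take $\beta(d)=\sum_j|A_{f_j}(|\mathfrak d|)|$.
This has bounded mean square, and it is $O(d^{1/6+\epsilon})$ by Conrey and Iwaniec~\cite{CI}.

Finally, we use~\eqref{eq:voronoi} and~\eqref{eq:renormalize} with $\varrho=\frac15$.
The mean value theorem of Montgomery and Vaughan~\cite{MV1} gives
\[
 \E_t|G-G_N|^2\ll\sum_{N<n\ll T^2}\frac{|b(n)|^2}{n^{3/2}}\Big(1+\frac{\sqrt n}{T}\Big)+T^{-1/5}+T^{4s-1},
\]
which is $O(N^{-1/2})$ for $N\leq T^{c_0}$.
\end{proof}

\begin{theorem}\label{thm:real}
Suppose that $\dim\cS\geq3$, and let $\nu<\kappa+\frac14$ be real.
There is $\delta>0$ such that
\[
 V_f^\nu(X)\geq X^{\frac12+\delta}
\]
for almost all $f\in\cS$, and likewise for almost all $f\in\cS_\R$.
The constant $\delta$ depends only on $\nu-\kappa$, and it is absolute for $\nu\leq\kappa+\frac15$.
\end{theorem}

\begin{proof}
As $\Re S_f^\nu$ depends only on the real parts of the coefficients, it is enough to treat $\cS_\R$.
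Write $f=g+w_1f_1+w_2f_2$, with $g$ in the real span of $f_3,\dots,f_D$.
By Fubini's theorem and dominated convergence we may fix $g\neq0$ and prove the result for almost all $(w_1,w_2)$, provided that $\delta$ does not depend on $g$.

Let $G=(G^{(0)},G^{(1)},G^{(2)})$ be the function attached to $(g,f_1,f_2)$ in Lemma~\ref{lem:axioms}.
Let $T=2\pi\sqrt{X/q}$, so that $t\leq2T$ corresponds to $x\leq X$.
Fix a large $R$, and apply Proposition~\ref{prop:dimension} with $\alpha=\frac12$, $D'=2$, and
\[
 \Pi(z)=\frac{z_1+iz_2}{z_0},\qquad\Omega=[\tfrac14,1]\times\{1\leq z_0\leq2,\ |z_1+iz_2|\leq2R\}.
\]
Let $\delta_0$ be the exponent that it provides, which depends only on $c_0$.
Since $\epsilon$ is arbitrary there, a number $u=u(t)$ as in part (2) exists for all $t\in\cT$ outside a set of measure $o(T)$.
We choose it measurably, and form the family $\omega_X$ of segments
\[
 \sigma_t=[\gamma(t),\gamma(t+u)]\qquad\text{with weights}\qquad\frac{dt}{T|\sigma_t|}.
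\]

We have $T^{-\delta_0}\leq|\sigma_t|\ll T^{-\delta_0/9}$.
Let $B$ be a disc of radius $r$, and restrict to $t\in\cG$.
By part (1) of the proposition, the segments with $|\sigma_t|\leq r$ contribute $O(r^{7/4})$ to the length measure of $B$.
Those with $\rho<|\sigma_t|\leq2\rho$, where $\rho\geq r$, contribute $O((r/\rho)\rho^{7/4})$.
The total is $O(r^{7/4}+rT^{-\delta_0/12})$, so the families are spread.

By Lemma~\ref{lem:density}, the projections of the $\mu_X$ to $\C$ converge to a positive multiple of the image under $\Pi$ of $p(z)\,dz$, restricted to the second factor of $\Omega$.
Since $p>0$ almost everywhere, Corollary~\ref{cor:lower} applies with $U=\{|\zeta|<R\}$.
The line
\[
 \ell_w=\{\zeta:1+w_1\Re\zeta+w_2\Im\zeta=0\}
\]
meets $U$ when $|w|>1/R$, and $w\mapsto\ell_w$ is a diffeomorphism from $\R^2\setminus\{0\}$ to the lines avoiding the origin.
So $\cN_X(\ell_w)\geq1/\log X$ for almost all $w$ with $|w|>1/R$.

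Suppose that $\sigma_t$ crosses $\ell_w$.
Since $G^{(0)}$ is positive at $t$ and at $t+u$, the function $G^{(0)}+w_1G^{(1)}+w_2G^{(2)}$ has opposite signs at these two points.
So $(t,t+u]$ contains one of the $V_f^\nu(X)$ points $t^*$ at which $S_f^\nu$ takes a new sign, and $|\sigma_t|>u^{2/3}\geq(t^*-t)^{2/3}$.
Therefore
\[
 \cN_X(\ell_w)\leq\frac{V_f^\nu(X)}{T}\int_0^{T^{-\delta_0/3}}\frac{dy}{y^{2/3}}=\frac{3V_f^\nu(X)}{T^{1+\delta_0/9}}.
\]
As $R$ is arbitrary, the theorem follows with $\delta=\delta_0/20$.
\end{proof}

\section{Sums of Coefficients with Complex Normalization}\label{sec:complex}

Proposition~\ref{prop:dimension} controls $G$ only down to the scale $T^{-\delta}$, while a single step has size about $X^{-1/4}$.
When $\nu$ is not real, the factor $n^{-i\tau}$ rotates the path slowly and at a known rate.
This supplies one full dimension at every scale, and lets us count individual steps.

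From now on the weight is integral, $f_1,\dots,f_D$ are distinct newforms in $\cS$, and
\[
 G(t)=x^{-1/4}\big(S_{f_1}^\kappa(x),\dots,S_{f_D}^\kappa(x)\big),\qquad T=4\pi\sqrt{X/q},\qquad t_n=4\pi\sqrt{n/q}.
\]
Thus $t_n^2/T^2=n/X$.
Put $\cA(X)=\sum_{n\leq X}|A_{f_1}(n)|$, and call $|A_{f_1}(n)|/\cA(X)$ the \emph{mass} of $n$.

Given $0<\delta\leq\frac1{10}$, we cut the $t$-axis into \emph{blocks} of length $h=1/\lfloor T^\delta\rfloor$.
We say that $n$ is \emph{steady} if $|G(t)-G(t_n)|\leq h^{1/4}$ on at least three quarters of the block containing $t_n$.
The following lemma is proved in Section~\ref{sec:bounds}.

\begin{lemma}\label{lem:mass}
We have $\cA(X)\sim c_{f_1}X^{1/4}\Lambda(X)$ for a constant $c_{f_1}>0$.
For fixed $\alpha$ and $\delta$, the integers $n\in[\alpha^2X,X]$ have the following properties.
\begin{enumerate}
 \item Those with $t_n$ in a given block have mass $O(h/T)$.
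 \item Those which are not steady have mass $o(1)$.
 \item The distribution of $(n/X,G(t_n))$ by mass converges weakly to $d\xi\,p(z)\,dz$.
 \item For fixed $c>0$ and $j\geq2$, those with $|A_{f_j}(n)|>c|A_{f_1}(n)|$ have mass $o(1)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:rotation}
Let $\tau\neq0$, and let $\Omega$, $\Pi$ and $\gamma$ be as in Proposition~\ref{prop:dimension}, with $D'=1$ and $\Pi\neq0$ on $\Omega$.
For some of the integers $n$ with $(n/X,G(t_n))\in\Omega$, let $\sigma_n$ be a segment with weight $\omega_n$.
Suppose that for every $\epsilon>0$ all points of $\sigma_n$ are within $O(X^{-1/4+\epsilon})$ of $(n/X)^{-i\tau}\gamma(t_n)$, and that
\[
 \omega_n\ll\frac1{\Lambda(X)},\qquad\omega_n|\sigma_n|\ll\frac{|A_{f_1}(n)|}{\cA(X)}.
\]
Then these families are spread.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:dimension} to a compact neighbourhood of $\Omega$ in $(0,1]\times\R^D$.
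We need only part (1), so we may assume that $\delta\leq\frac1{10}$.
Discard the $n$ which are not steady, and those whose block has more than a quarter of its measure in $\cT\setminus\cG$.
Discard also the block containing $T$.
By Lemma~\ref{lem:mass} we lose total length $O(\epsilon)$.
For each remaining $n$, at least half of its block consists of points $t\in\cG$ with $\gamma(t)=\gamma(t_n)+O(h^{1/4})$.

Let $B$ be a disc with centre $\zeta$ and radius $r\leq1$.
Put $\rho=X^{-1/4+\delta/100}$ and $R=r+\rho$.
Since $|\gamma(t_n)|\asymp1$, a segment $\sigma_n$ can meet $B$ only if
\[
 |\gamma(t_n)|=|\zeta|+O(R),\qquad\tau\log(n/X)\equiv-\arg\zeta+O(R)\pmod\pi .
\]
The second condition confines $t_n$ to $O(RT)$ unit intervals.
In each of these, the first condition and Proposition~\ref{prop:dimension} confine $t_n$ to blocks of total length $O((R+h^{1/4})^{3/4})$.

If $r\geq h^{1/4}$, then Lemma~\ref{lem:mass}(1) shows that $B$ has length measure $O(r^{7/4})$.
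If $r<h^{1/4}$, there are $O(XRh^{3/16})$ relevant integers, and each contributes $O(\min(r,\rho)/\Lambda(X))$.
As $R\min(r,\rho)\leq2r\rho$ and $h\asymp X^{-\delta/2}$, the total is
\[
 \ll r\,\frac{X\rho\,h^{3/16}}{\Lambda(X)}\ll rX^{-\delta/20}.\qedhere
\]
\end{proof}

We first apply this to a single newform.

\begin{theorem}\label{thm:rice}
Let $f$ be a newform of even weight on $\Gamma_0(q)$, with $q$ squarefree, and let $p_f$ be the limiting density of $x^{-1/4}S_f^\kappa(x)$.
Let $s=\frac14+i\tau$ with $\tau\neq0$, and let $V(\phi,a;X)$ be the number of sign changes of
\[
 \Re\Big(e^{-i\phi}\big(S_f^{\kappa+s}(n)-L(s,f)\big)\Big)-a,\qquad n\leq X.
\]
Then, with $c_f$ as in Lemma~\ref{lem:mass},
\[
 \lim_{X\to\infty}\int_0^\pi\!\!\int_\R\bigg|\frac{V(\phi,a;X)}{c_f\Lambda(X)}-\int_0^1p_f\Big(\frac{a}{\cos(\phi+\tau\log(\xi X))}\Big)\frac{d\xi}{\xi^{1/4}}\bigg|\,da\,d\phi=0.
\]
\end{theorem}

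\begin{proof}
Take $D=1$ and $f_1=f$.
Put $\zeta_n=X^{i\tau}(S_f^{\kappa+s}(n)-L(s,f))$, and give each segment $\sigma_n=[\zeta_{n-1},\zeta_n]$, $2\leq n\leq X$, the weight $X^{1/4}/\cA(X)\sim1/(c_f\Lambda(X))$.
Write $\xi=n/X$.
Then $\sigma_n$ has direction $-\tau\log\xi$, and its weighted length is $\xi^{-1/4}$ times the mass of $n$.
For $n\geq\alpha^2X$, Deligne's bound and~\eqref{eq:renormalize} show that it lies within $O(X^{-1/4+\epsilon})$ of $\xi^{-i\tau}G(t_n)$.
By partial summation, the $n<\alpha^2X$ contribute total length $O(\alpha^{3/2})+o(1)$.

It follows from Lemma~\ref{lem:mass}(3) that $\mu_X$ converges weakly to the image $\mu$ of $\xi^{-1/4}d\xi\,p_f(y)\,dy$ under
\[
 (\xi,y)\mapsto(\xi^{-i\tau}y,\,-\tau\log\xi),\qquad0<\xi<1,\ y\in\R.
\]
By Lemma~\ref{lem:rotation} with $\Pi(\xi,y)=y$, the subfamilies on which $\xi\geq\alpha^2$ and $K^{-1}\leq|G(t_n)|\leq K$ are spread.
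They omit arbitrarily little length when $\alpha$ is small and $K$ is large, so the full families are spread.

We have $\Re(e^{-i\phi}\xi^{-i\tau}y)=y\cos(\phi+\tau\log\xi)$.
When we take this as the new variable $a$ in~\eqref{eq:crofton}, the Jacobian cancels the factor $|\cos(\phi-\theta)|$.
So $\cC\mu$ has density
\[
 \int_0^1p_f\Big(\frac{a}{\cos(\phi+\tau\log\xi)}\Big)\frac{d\xi}{\xi^{1/4}}.
\]
For almost every line, crossings and sign changes are the same.
We apply Theorem~\ref{thm:criterion} and undo the rotation by $X^{i\tau}$, which replaces $\phi$ by $\phi+\tau\log X$.
\end{proof}

\begin{remark}
For fixed $a\neq0$ the integral over $\xi$ lies between two positive constants, so $\Lambda(X)$ is the exact order of the number of crossings of almost all lines.
Putting $a=0$ formally leads to the conjecture that $V_f^0(X)\sim\frac43c_fp_f(0)\Lambda(X)$.
The lines with $a=0$ have measure zero, and the theorem does not prove this.
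\end{remark}

By varying the form instead of the line, we obtain sign changes of $\Re S_f^\nu$ itself.

\begin{theorem}\label{thm:complex}
Let $\cS$ have integral weight and dimension at least two.
Suppose that $\Re\nu\leq\kappa$ and $\Im\nu\neq0$, and let $\eta(X)\to0$.
Then, for almost all $f\in\cS$,
\[
 V_f^\nu(X)\geq\eta(X)\,X^{3/4}(\log X)^{\frac8{3\pi}-1}.
\]
\end{theorem}

\begin{proof}
Write $\nu=\kappa+s$ and $\tau=\Im s$, and take $D=\dim\cS$.
Decreasing $X$ by a bounded factor, we may assume that $X^{i\tau}=1$.
Write $f=g+wf_1$, with $w\in\C$ and $g=\sum_{j\geq2}c_jf_j$.
As before, we may fix $g\neq0$.
For large $K$, put
\[
 H(\xi,z)=\Re\Big(\xi^{-i\tau}\sum_{j\geq2}c_jz_j\Big),\qquad\Pi(\xi,z)=\frac{z_1}{H(\xi,z)},
\]
and let $\Omega$ be defined by $\frac14\leq\xi\leq1$, $|z|\leq K$, $|z_1|\geq K^{-1}$ and $H\geq K^{-1}$.
For $n$ with $(n/X,G(t_n))\in\Omega$, let
\[
 \sigma_n=[\zeta_{n-1},\zeta_n],\qquad\text{where}\quad\zeta_n=\frac{S_{f_1}^\nu(n)}{\Re S_g^\nu(n)}.
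\]
By~\eqref{eq:renormalize} and Deligne's bound, the denominators at both endpoints are positive and of order $X^{1/4-\Re s}$, and both endpoints equal $(n/X)^{-i\tau}\gamma(t_n)+O(X^{-1/4+\epsilon})$.
Moreover,
\begin{equation}\label{eq:step}
 \zeta_n-\zeta_{n-1}=\frac{A_{f_1}(n)n^{-s}-\zeta_{n-1}\Re\big(A_g(n)n^{-s}\big)}{\Re S_g^\nu(n)}.
\end{equation}
By Lemma~\ref{lem:mass}(4), after discarding integers of mass $o(1)$ we have $|\sigma_n|\gg X^{-1/4}|A_{f_1}(n)|>0$.
Choose $\omega_n$ so that $\omega_n|\sigma_n|$ is the mass of $n$.
Then $\omega_n\ll1/\Lambda(X)$, and Lemma~\ref{lem:rotation} shows that the families are spread.

The map $(\xi,z)\mapsto\xi^{-i\tau}\Pi(\xi,z)$ is a submersion from the interior of $\Omega$ onto a bounded open set $U_K\subset\C$.
By Lemma~\ref{lem:mass}(3) and the positivity of $p$, Corollary~\ref{cor:lower} applies to $U_K$.
If $\sigma_n$ crosses the line $\ell_w=\{\zeta:1+\Re(w\zeta)=0\}$, then $\Re S_f^\nu$ changes sign between $n-1$ and $n$.
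Hence $V_f^\nu(X)\gg\Lambda(X)\cN_X(\ell_w)$, and the theorem holds for almost all $w$ such that $\ell_w$ meets $U_K$.

Finally, for all but finitely many $\xi\in(\frac14,1)$ the linear form $H(\xi,\cdot)$ is non-zero.
For these $\xi$, the union of the increasing sets $U_K$ contains $\xi^{-i\tau}\R^\times$.
So every $\ell_w$ with $w\neq0$ meets $U_K$ when $K$ is large enough.
\end{proof}

The same estimates show that the exponent $\frac34$ is also attained by some untwisted sums.

\begin{proposition}\label{prop:baire}
Let $\cS$ have integral weight and dimension at least two, and let $\nu<\kappa+\frac14$ be real.
For all $f$ in a dense $G_\delta$ subset of $\cS_\R$, there are arbitrarily large $X$ with $V_f^\nu(X)>X^{3/4}/\log X$.
\end{proposition}

\begin{proof}
The set of $f$ for which the inequality holds for some $X\geq X_0$ is open.
By Baire's theorem it is enough to show that it is dense.
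Let $g=\sum_{j\geq2}c_jf_j\neq0$ with $c_j$ real, and let $I$ be a compact interval of positive length with $0\notin I$.
The numbers $\zeta_n=S_{f_1}^\nu(n)/S_g^\nu(n)$ are now real.
Consider the $n\in[X/4,X]$ for which $z=G(t_n)$ satisfies $1\leq\sum c_jz_j\leq2$ and $z_1/\sum c_jz_j$ lies in the middle third of $\{-1/w:w\in I\}$.
By Lemma~\ref{lem:mass}(3) they have mass $\gg1$.
By~\eqref{eq:renormalize}, both $\zeta_{n-1}$ and $\zeta_n$ equal $z_1/\sum c_jz_j+o(1)$ and have positive denominators.
By~\eqref{eq:step} and Lemma~\ref{lem:mass}(4), the sum of $|\zeta_n-\zeta_{n-1}|$ over these $n$ is $\gg\Lambda(X)$.
Each passage through $-1/w$ is a sign change of $S_{g+wf_1}^\nu$, so
\[
 \int_IV_{g+wf_1}^\nu(X)\,dw\gg\Lambda(X).
\]
For large $X$, the required inequality therefore holds for some $w\in I$.
\end{proof}

\section{Analytic Bounds}\label{sec:bounds}

It remains to prove Lemmas~\ref{lem:density}, \ref{lem:scales} and~\ref{lem:mass}.
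Below, $d$ is always squarefree.
We let $\theta_d$ be independent and uniform on $\R/2\pi\Z$, and we write $\E_\theta$ for the expectation.
Since the numbers $\sqrt d$ are linearly independent over $\mathbb Q$, the $\theta_d$ model the phases $t\sqrt d$.

\begin{proof}[Proof of Lemma~\ref{lem:density}]
Put
\[
 Y_d=\sum_{m\geq1}\frac{b(dm^2)}{(dm^2)^{3/4}}\cos(m\theta_d+\vartheta).
\]
The series $Y=\sum_dY_d$ converges in mean square.
For fixed $N$, the Kronecker--Weyl theorem shows that $G_N(t)$ converges in law to the part of $Y$ with $dm^2\leq N$.
By (V3), $G(t)$ converges in law to $Y$.

Let $w\in\R^D$ be large.
By (V2) we have $Y_d\ll d^{-11/20}$, so that $|w\cdot Y_d|\leq\frac12$ for $d\geq d_0$, where $d_0\asymp|w|^{20/11}$.
For these $d$ we have $|\E_\theta e^{iw\cdot Y_d}|\leq\exp(-\frac14\E_\theta(w\cdot Y_d)^2)$, and
\[
 \sum_{d\geq d_0}\E_\theta(w\cdot Y_d)^2=\frac12\sum_{n=dm^2,\ d\geq d_0}\frac{(w\cdot b(n))^2}{n^{3/2}}.
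\]
Take $y=|w|^{19/10}$.
By (V1), the sum of $(w\cdot b(n))^2$ over $y<n\leq2y$ is $\gg|w|^2y$.
By (V2), the terms with $d<d_0$ contribute $O(|w|^2(yd_0)^{1/2+\epsilon})=o(|w|^2y)$.
The last display is therefore $\gg|w|^2y^{-1/2}=|w|^{21/20}$.
So the characteristic function of $Y$ is $O(\exp(-c|w|^{21/20}))$, and Fourier inversion gives a bounded density which extends to an entire function.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:scales}]
The law $\mathfrak m$ is determined by its moments.
So there is an integer $r=r(D,\eta)$ such that any law whose moments of degree at most $r$ are within $1/r$ of those of $\mathfrak m$ lies within $\eta/3$ of $\mathfrak m$.
Put $N=T^{8\delta}$, with $8\delta\leq c_0$.
All the scales under consideration satisfy $h_j\geq N^{-1/4}$.

Let
\[
 W_d(u)=\sum_{m:\,dm^2\leq N}\frac{b(dm^2)}{(dm^2)^{3/4}}\Big(\cos\big(m(\theta_d+u\sqrt d)+\vartheta\big)-\cos(m\theta_d+\vartheta)\Big)
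\]
and $W(u)=\sum_dW_d(u)$.
Substituting $\theta_d=t\sqrt d$ turns $W(u)$ into $G_N(t+u)-G_N(t)$.
A product of at most $2r$ coordinates of vectors $h_j^{-1/2}W(u)$ then becomes a trigonometric polynomial in $t$, and the absolute values of its coefficients have sum $\ll N^{O_r(1)}$.
Its frequencies are sums of at most $2r$ terms $\pm\sqrt n$ with $n\leq N$.
Such a frequency vanishes exactly when the corresponding character of the $\theta_d$ is trivial.
Otherwise it is a non-zero algebraic integer, with at most $2^{2r}$ conjugates, each at most $2r\sqrt N$ in absolute value, and so it has absolute value $\gg N^{-O_r(1)}$.
Hence, if $\delta$ is small in terms of $r$,
\begin{equation}\label{eq:transfer}
 \E_t=\E_\theta+O(T^{-1/2})\qquad\text{on all such products.}
\end{equation}

We now compute in the model.
We have
\[
 \E_\theta W(u)W(u')^{\mathsf T}=\frac12\sum_{n\leq N}\frac{b(n)b(n)^{\mathsf T}}{n^{3/2}}\Re\Big((e^{iu\sqrt n}-1)(e^{-iu'\sqrt n}-1)\Big).
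\]
Since $2\int_0^\infty x^{-3/2}\sin^2(u\sqrt x/2)\,dx=\pi u$, condition (V1) gives
\begin{equation}\label{eq:variance}
 \E_\theta W(u)W(u)^{\mathsf T}=\pi Mu+o(u)+O(N^{-1/2})\qquad(u\to0).
\end{equation}
For $0\leq u\leq h_j$, $0\leq u'\leq h_l$ and $j\leq l$, the bound $|e^{iy}-1|\ll\min(1,|y|)$ gives
\begin{equation}\label{eq:covariance}
 (h_jh_l)^{-1/2}\,\E_\theta W(u)W(u')^{\mathsf T}\ll\Big(\frac{h_l}{h_j}\Big)^{1/2}\Big(1+\log\frac{h_j}{h_l}\Big)\ll Q^{-(l-j)/4}.
\end{equation}
Next let $0\leq u\leq h\leq1$ and $y=\min(1,h\sqrt d)$.
By (V2),
\[
 \sup|W_d(u)|\ll\beta(d)d^{-3/4}y^{1/2-\epsilon},\qquad\E_\theta|W_d(u)|^2\ll\beta(d)^2d^{-3/2}y^{2-\epsilon}.
\]
For a fixed integer $a\geq3$ it follows that $\E_\theta|W_d(u)|^a\ll\beta(d)^ad^{-3a/4}(h\sqrt d)^{a/2+1/4}$, and so
\begin{equation}\label{eq:cumulants}
 h^{-a/2}\sum_d\E_\theta|W_d(u)|^a\ll h^{1/4}\sum_d\beta(d)^2d^{\frac{a-2}{5}-\frac a2+\frac18}\ll h^{1/4}.
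\end{equation}
Cumulants are additive over the independent summands $W_d$.
By~\eqref{eq:cumulants} and H\"older's inequality, the joint cumulants of orders $3$ to $2r$ of $h_j^{-1/2}W(u)$ and $h_l^{-1/2}W(u')$ are $O(Q^{-j/4})$ in the range of~\eqref{eq:covariance}.

Let $P$ be a monomial of degree at most $r$, and put $F_j=\int_0^1P(h_j^{-1/2}W(vh_j))\,dv$.
Expressing moments in terms of cumulants, and using~\eqref{eq:variance} and~\eqref{eq:covariance}, we obtain
\[
 \E_\theta F_j=\int P\,d\mathfrak m+o(1)\quad(j\to\infty),\qquad\operatorname{Cov}_\theta(F_j,F_l)\ll Q^{-j/4}+Q^{-(l-j)/4}\quad(j\leq l).
\]
So the mean of $F_0,\dots,F_J$ has variance $O(1/J)$.
By~\eqref{eq:transfer} and Chebyshev's inequality, for large $J$ the analogue of $\mathfrak m_{t,J}$ for $G_N$ is within $\eta/3$ of $\mathfrak m$, except for a proportion $O(1/J)$ of $t$.

We use this only when $J$ is a square with $J\geq J_0/2$, so that the total exceptional proportion is $O(J_0^{-1/2})$.
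Passing from a general $J$ to the largest square not exceeding it changes the law by $O(J^{-1/2})$ in total variation.
Finally, by (V3) the normalized increments of $G$ and $G_N$ differ in mean square by $O(N^{-1/2}/h_j)$, and the sum of these bounds over all $j$ is $O(N^{-1/4})$.
So, outside a proportion $o(1)$ of $t$, replacing $G_N$ by $G$ changes all the laws by $o(1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mass}]
In this proof $p$ denotes a prime, and $\lambda_j(n)=|A_{f_j}(n)|$.
Since the level is squarefree, the forms $f_j$ do not have complex multiplication, and their symmetric squares are distinct cuspidal representations of $\GL(3)$~\cite{GJ,Ram}.
The Sato--Tate law holds with discrepancy $O(\log\log x/\sqrt{\log x})$ by Thorner~\cite{Thorner}.
Hence
\[
 \sum_{p\leq x}\lambda_j(p)\log p\sim\frac{8x}{3\pi},\qquad\sum_{p\leq x}\frac{\lambda_j(p)}p=\frac8{3\pi}\log\log x+C_j+o(1),
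\]
and Wirsing's theorem~\cite{Wirsing} gives the asymptotic for $\cA(X)$.

Shiu's theorem~\cite{Shiu} states that a non-negative multiplicative function $F$, bounded by the divisor function, satisfies
\[
 \sum_{x-y<n\leq x}F(n)\ll\frac y{\log x}\exp\Big(\sum_{p\leq x}\frac{F(p)}p\Big)\qquad(x^{1/10}\leq y\leq x).
\]
With $F=\lambda_1$ this gives (1).
For (4) we take $F=(\lambda_1\lambda_j)^{1/2}$.
For $u,v\in[0,2]$ we have $\sqrt{uv}\leq\frac12(u+v)-c'(u^2-v^2)^2$ with an absolute $c'>0$.
Rankin--Selberg theory for the symmetric squares shows that $\sum_p(\lambda_1(p)^2-\lambda_j(p)^2)^2/p$ diverges.
So $\sum_{n\leq X}F(n)=o(\cA(X))$, and (4) follows because $\lambda_1(n)\leq c^{-1/2}F(n)$ for the integers in question.

By (V3) with $N=T^{1/5}$ and the mean value theorem~\cite{MV1}, we have $\E_t|G(t+u)-G(t)|^2\ll h$ for $|u|\leq2h$.
Also $G$ varies by $O(X^{-1/2})$ on $[t_n,t_{n+1})$, an interval of length $\asymp1/T$.
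Averaging over $u$, we see that $O(Xh^{1/2})$ integers are not steady.
Deligne's bound now gives (2).

For (3), fix $N$.
If $n$ is steady, then $|G(t_n)-G_N(t_n)|\leq|G(t)-G_N(t)|+o(1)$ on three quarters of its block.
By (1), (2) and (V3), the mean by mass of $\min(1,|G(t_n)-G_N(t_n)|)$ is therefore $O(N^{-1/4})+o(1)$.
So it is enough to show that $n/X$ and finitely many phases $t_n\sqrt d$ are jointly equidistributed by mass.
By Weyl's criterion and the asymptotic for $\cA$, this follows from the bound
\begin{equation}\label{eq:expsum}
 \sum_{n\leq X}\lambda_1(n)e^{i\rho\sqrt n}\ll_\rho\frac X{\sqrt{\log X}}=o(\cA(X))\qquad(\rho\neq0).
\end{equation}

We prove~\eqref{eq:expsum} by the method of Montgomery and Vaughan~\cite{MV2}.
Write $\log X=\log(X/n)+\sum_{p^j\|n}\log p^j$.
Since $\cA(y)\ll y$ and $\lambda_1(p^j)\leq j+1$, we get
\[
 \log X\sum_{n\leq X}\lambda_1(n)e^{i\rho\sqrt n}=\sum_{pm\leq X}\lambda_1(p)\lambda_1(m)(\log p)\,e^{i\rho\sqrt{pm}}+O(X).
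\]
Let $Y=\exp(\sqrt{\log X})$.
The terms with $\min(p,m)\leq Y$ contribute $O(X\log Y)$.
We divide the others into $O(\log^2X)$ dyadic boxes, with sides $Y\leq M_1\leq M_2$ and $M_1M_2\leq X$.
For distinct $a,a'\asymp M_1$, put $H=|a-a'|\sqrt{M_2/M_1}$.
The second derivative test gives, on any interval of integers $l\asymp M_2$,
\[
 \sum_le^{i\rho(\sqrt a-\sqrt{a'})\sqrt l}\ll H^{1/2}+M_2H^{-1/2}\ll M_2|a-a'|^{-1/2}.
\]
We apply the Cauchy--Schwarz inequality in the longer variable, and use that $\lambda_1$ has bounded mean square.
Each box then contributes $O(XY^{-1/4}\log^2X)$, and~\eqref{eq:expsum} follows.
\end{proof}

\end{document}
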